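\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pp}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\numberwithin{equation}{section}

\begin{document}

\title[The critical 2D Boussinesq equations]{A maximum principle proof of global regularity for the critical 2D Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of the theorem of Stefanov and Wu that the
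two-dimensional Boussinesq equations with dissipation $\La^\al u$ and
$\La^\be\theta$ are globally regular when $\al+\be=1$ and
$0.798103\ldots<\al<1$. The proof works for $\al>\sqrt3-1=0.732\ldots$.
It replaces the usual combination of vorticity and temperature, and its
$L^q$ estimates, by a splitting of the vorticity into two parts, each
controlled by the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the two-dimensional (2D) fractional Boussinesq system
\begin{equation}\label{BQE}
\begin{cases}
\pp_t u+u\cdot\na u+\nu\La^\al u=-\na p+\theta\mathbf{e}_2,\\
\pp_t\theta+u\cdot\na\theta+\kappa\La^\be\theta=0,\\
\na\cdot u=0,\qquad (u,\theta)|_{t=0}=(u_0,\theta_0),
\end{cases}
\qquad x\in\R^2,\ t>0.
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and the temperature
$\theta$. We write $\mathbf{e}_2=(0,1)$, and $\La^a$ is the Fourier
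multiplier with symbol $|\xi|^a$. The system describes a fluid driven by
buoyancy. Its solutions obey the elementary bounds
\begin{equation}\label{basic}
\|\theta(t)\|_{L^\infty}\le\|\theta_0\|_{L^\infty},\qquad
\|u(t)\|_{L^2}\le\|u_0\|_{L^2}+t\|\theta_0\|_{L^2},
\end{equation}
by the maximum principle \cite{CC} and the energy identities. These do not
control the source term in the equation for the vorticity
$\om=\pp_1u_2-\pp_2u_1$,
\begin{equation}\label{vort}
\cL\om=\pp_1\theta,\qquad \cL:=\pp_t+u\cdot\na+\nu\La^\al .
\end{equation}

We recall what is known on the critical line $\al+\be=1$. Hmidi, Keraani
and Rousset \cite{HKR1,HKR2} settled its two endpoints by combining $\om$
and $\theta$ into a new unknown. Using the combination
$G=\om-\La^{-\al}\pp_1\theta$ (for $\nu=1$), Jiu, Miao, Wu and Zhang
\cite{JMWZ} proved global regularity for $0.9132\ldots<\al<1$. Stefanov
and Wu \cite{SW} lowered the threshold to
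$\frac{\sqrt{1777}-23}{24}=0.798103\ldots$, and Wu, Xu, Xue and Ye
\cite{WXXY} lowered it to $\frac{10}{13}$. These proofs bound $G$
successively in $L^2$, in $L^q$ and in a Besov space, and then appeal to
the regularity theory of a critical active scalar equation of surface
quasi-geostrophic (SQG) type. Hadadifard and Stefanov \cite{HS} introduced
a second correction to $G$ to treat $\al>\frac23$. The recent preprint of
Li, Wu, Xu and Ye \cite{LWXY}, which describes the earlier results below
$\frac{10}{13}$ as requiring a small temperature, reaches
$\al>\frac{\sqrt{57}-5}{4}\approx0.637$ for large data by a quadratic
normal form. For $\al>\frac{10}{13}$ it relies on \cite{WXXY}.

Our purpose is to give a simple proof of the following statement. It
contains the main theorem of \cite{SW}, and its range of exponents lies
within that of \cite{LWXY}.

\begin{thm}\label{main}
Suppose that
$$
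\nu>0,\quad\kappa>0,\quad\sqrt3-1<\al<1,\quad\al+\be=1.
$$
Let $\sigma>2$ and $(u_0,\theta_0)\in H^\sigma(\R^2)$ with
$\na\cdot u_0=0$. Then \eqref{BQE} has exactly one global solution such
that $(u,\theta)\in C([0,T];H^\sigma(\R^2))$ for every $T>0$.
\end{thm}

These conditions on the parameters are in force throughout. In particular
$\be<\frac13$. We call a function \emph{smooth} on a time interval $I$ if
it belongs to $C^1(I;H^m(\R^2))$ for every $m$. The main step is to deduce
from \eqref{basic} and \eqref{vort} alone that $u$ is bounded in
$C^\al=C^{1-\be}$, the critical class of drifts for the temperature
equation.

\begin{prop}\label{key}
If $(u,\theta)$ is a smooth solution of \eqref{BQE} on $[0,T)$ and
$T<\infty$, then
$$
\sup_{0\le t<T}\Big(\|\om(t)\|_{B^{-\be}_{\infty,\infty}}
+\|u(t)\|_{C^\al}\Big)<\infty .
$$
\end{prop}

Here is the idea. Let $S_J$ be a cutoff to frequencies $\lesssim2^J$, with
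$J$ large, and let $\la_J$ be a suitable multiple of $2^{\al J}$. We split
$\om=\eta+\zeta$, where
\begin{equation}\label{split}
\begin{aligned}
\cL\eta&=\pp_1\theta-\la_JS_J\eta, &\qquad \eta(0)&=0,\\
\cL\zeta&=\la_JS_J\eta, &\qquad \zeta(0)&=\om_0 .
\end{aligned}
\end{equation}
The part $\eta$ receives the rough source, but all its frequencies are
damped at a rate $\gtrsim2^{\al J}$. As long as $\eta$ is of unit size in
$B^{-\be}_{\infty,\infty}$, the part $\zeta$ has a source of size $2^J$ in
$L^\infty$. The maximum principle and the energy bound then give
$|\zeta|\lesssim2^{2J/(2+\al)}$. The damping of $\eta$ therefore beats the
strain produced by $\zeta$ provided that
$$
\frac{2}{2+\al}<\al,\qquad\text{that is,}\qquad\al>\sqrt3-1 .
$$
Once $u$ is bounded in $C^\al$, the maximum principle propagates a
H\"older norm of $\theta$, which in turn improves $u$. After two such
rounds $u$ is Lipschitz.

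Beyond local well-posedness and textbook Littlewood--Paley theory, the
argument rests on one pointwise inequality (Lemma \ref{point}) and one
commutator estimate (Lemma \ref{comm}), both proved below in a few lines.
It uses no combined unknown, no $L^q$ energy estimate for the vorticity,
and no regularity theorem for SQG or drift-diffusion equations.

Several ideas are borrowed. Lemma \ref{point} is a form of the lower bound
of Constantin and Vicol \cite{CV} with the length scale left free. For a
dyadic block it is the frequency localized maximum principle of Wang and
Zhang \cite{WZ}. Lemma \ref{comm} is of a standard type
\cite[Chapter 2]{BCD}. H\"older continuity under a $C^{1-\be}$ drift is due
to Silvestre \cite{Sil}. We need only its propagation, which we prove by
the two-point argument of Kiselev, Nazarov and Volberg \cite{KNV}, with a
small exponent as in Constantin, Tarfulea and Vicol \cite{CTV}. The passage
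from a critical drift to a H\"older temperature and back to a subcritical
drift also appears in \cite{LWXY}, and Ye \cite{Ye} avoided the combined
unknown in the endpoint case $\nu=0$, $\be=1$. Splitting a solution
according to a large parameter is familiar from \cite{Cal,GH}, and the
coupling $\la_JS_J(\om-\zeta)$ in \eqref{split} has the form of the nudging
term of Azouani, Olson and Titi \cite{AOT}. What appears to be new is the
use of \eqref{split} to obtain Proposition \ref{key}.

Section \ref{sec:pre} collects the tools. Section \ref{sec:proof} proves
Proposition \ref{key} and then Theorem \ref{main}.

\section{Preliminaries}\label{sec:pre}

We write $\|f\|_p$ for the norm in $L^p(\R^2)$, and
$$
\|f\|_{\infty,\tau}=\sup_{0\le t\le\tau}\|f(t)\|_\infty,\qquad
[f]_a=\sup_{x,\ h\ne0}\frac{|f(x+h)-f(x)|}{|h|^a}.
$$
A smooth function on $[0,\tau]$ and its spatial derivatives tend to zero
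as $|x|\to\infty$, uniformly in $t$. We set $H^\infty=\bigcap_mH^m(\R^2)$.

\subsection{Littlewood--Paley theory and Besov spaces}

Fix a real radial Schwartz function $\phi$ with $\widehat\phi(\xi)=1$ for
$|\xi|\le1$ and $\widehat\phi(\xi)=0$ for $|\xi|\ge2$, so that
$\int\phi=1$. For $k\in\Z$ let $\phi_k=2^{2k}\phi(2^k\cdot)$ and
$S_kf=\phi_k*f$. Set $\De_0=S_0$ and $\De_j=S_j-S_{j-1}$ for $j\ge1$. For
$j\ge1$ the spectrum of $\De_jf$ lies in $2^{j-1}\le|\xi|\le2^{j+1}$, and
\begin{equation}\label{orth}
S_k\De_j=0\qquad(j\ge1,\ k\le j-2).
\end{equation}
We abbreviate $B^s_{\infty,\infty}$ to $B^s$, with norm
$\|f\|_{B^s}=\sup_{j\ge0}2^{js}\|\De_jf\|_\infty$. We use the standard
embeddings $L^\infty\subset B^s$ for $s\le0$, $B^s\subset C^s$ for $0<s<1$,
and $B^s\subset W^{1,\infty}$ for $s>1$; see \cite[Chapter 2]{BCD}.

Summing a geometric series gives
\begin{equation}\label{low}
\|S_kf\|_\infty\le C2^{k\be}\|f\|_{B^{-\be}}\qquad(k\ge0).
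\end{equation}
Since $\int\phi=1$ and $\int\na\phi=0$, we also have
\begin{equation}\label{moll}
\|f-S_kf\|_\infty+2^{-k}\|\na S_kf\|_\infty\le C_\phi2^{-ka}[f]_a
\qquad(k\in\Z,\ 0<a<1),
\end{equation}
where $C_\phi=\int(1+|y|)(|\phi|+|\na\phi|)\,dy\ge1$ does not depend on $a$.

The operator $\cK=(I-S_0)\na^\perp\De^{-1}$ has a smooth symbol of order
$-1$, and $\cK f$ is divergence free. The Biot--Savart law and Bernstein's
inequalities give, for every $s\in\R$,
\begin{equation}\label{BS}
u=S_0u+\cK\om,\qquad\|S_0u\|_{B^s}\le C\|u\|_2,\qquad
\|\cK f\|_{B^s}\le C\|f\|_{B^{s-1}}.
\end{equation}

\subsection{Local solutions}\label{sec:local}

As in \cite{SW}, we take the local theory from the classical energy method
(see \cite[Chapter 3]{MB} and \cite{CN}; the dissipative terms have a
favorable sign). For $s>2$, data in $H^s$ with $\na\cdot u_0=0$ generate a
unique maximal solution $U=(u,\theta)\in C([0,T^*);H^s)$, whose norm is
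unbounded if $T^*<\infty$. By the Kato--Ponce commutator estimate
\cite{KP}, it satisfies, in time-integrated form,
\begin{equation}\label{energy}
\frac{d}{dt}\|U\|_{H^s}^2+c\|U\|_{H^{s+\be/2}}^2
\le C\big(1+\|\na U\|_\infty\big)\|U\|_{H^s}^2 .
\end{equation}

We need two consequences of \eqref{energy}. First, by Gronwall's
inequality, $T^*<\infty$ forces $\|\na U\|_\infty$ to be unbounded on
$[0,T^*)$. Second, $U(t)\in H^{s+\be/2}$ for almost every $t$. By the first
consequence, this higher regularity persists from any such time up to
$T^*$. Iterating, and using the equations for $\pp_tU$, we see that $U$ is
smooth on $(0,T^*)$.

\subsection{A maximum principle}

\begin{lemma}\label{point}
For $0<a<1$ there is $c_a>0$ with the following property. If
$f\in H^\infty$ attains its maximum at $x$, then for every $k\in\Z$
$$
\La^af(x)\ge c_a2^{ka}\big(f(x)-S_kf(x)\big).
$$
\end{lemma}

\begin{proof}
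We use the integral formula (see \cite{CC})
$$
\La^af(x)=C_a\int_{\R^2}\frac{f(x)-f(x-y)}{|y|^{2+a}}\,dy,\qquad C_a>0.
$$
Choose $c_a>0$ with $c_a\phi(y)\le C_a|y|^{-2-a}$. By scaling,
$c_a2^{ka}\phi_k(y)\le C_a|y|^{-2-a}$. Multiply this by
$f(x)-f(x-y)\ge0$ and integrate.
\end{proof}

From now on $\la_k=\nu c_\al2^{k\al}$. This fixes the constant in
\eqref{split}.

\begin{corollary}\label{max}
If $u$ and $f$ are smooth on $[0,\tau]$, then for every $k\in\Z$
$$
\|f\|_{\infty,\tau}\le\|f(0)\|_\infty
+\big\|S_kf+\la_k^{-1}\cL f\big\|_{\infty,\tau}.
$$
\end{corollary}

\begin{proof}
We may assume that $\|f\|_{\infty,\tau}>\|f(0)\|_\infty$. After a change of
sign if necessary, $f$ takes the value $\|f\|_{\infty,\tau}$ at some
$(x,t)$ with $0<t\le\tau$. At this point $\pp_tf\ge0$ and $\na f=0$, so
Lemma \ref{point} gives $\cL f\ge\la_k(f-S_kf)$ there.
\end{proof}

\subsection{A commutator estimate}

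We write $[\De_j,v\cdot\na]f=\De_j(v\cdot\na f)-v\cdot\na\De_jf$.

\begin{lemma}\label{comm}
Let $\be<a<1$, and let $v,f\in H^\infty$ with $\na\cdot v=0$. Then for all
$j\ge0$
$$
\|[\De_j,v\cdot\na]f\|_\infty\le C2^{j(1-a+\be)}[v]_a\|f\|_{B^{-\be}}.
$$
\end{lemma}

\begin{proof}
Write $f=g+\sum_{l\ge j+4}\De_lf$ with $g=S_{j+3}f$, and let $\psi_j$ be
the kernel of $\De_j$. Since $\na\cdot v=0$,
$$
[\De_j,v\cdot\na]g(x)
=\int\na\psi_j(y)\cdot\big(v(x-y)-v(x)\big)\,g(x-y)\,dy .
$$
This is at most $C2^{j(1-a)}[v]_a\|g\|_\infty$ in absolute value, and
\eqref{low} gives the required bound.

For $l\ge j+4$, both $\De_lf$ and $(S_{l-3}v)\De_lf$ have spectrum in
$|\xi|\ge2^{j+2}$, so $\De_j$ annihilates them. Hence
$$
[\De_j,v\cdot\na]\De_lf=\na\cdot\De_j\big((v-S_{l-3}v)\De_lf\big).
$$
By \eqref{moll} this is bounded by
$C2^j2^{-l(a-\be)}[v]_a\|f\|_{B^{-\be}}$. Summing over $l\ge j+4$ finishes
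the proof.
\end{proof}

\subsection{H\"older bound for $\theta$}

It is essential that the constant $c_*$ in the next lemma does not depend
on $\ga$.

\begin{lemma}\label{holder}
There is $c_*=c_*(\be,\kappa)>0$ with the following property. Let
$(u,\theta)$ be a smooth solution of \eqref{BQE} on $[0,T)$, and let
$0<\ga\le\frac12$ and $r>0$. If
\begin{equation}\label{drift}
\ga\,|u(x+h,t)-u(x,t)|\le c_*|h|^\al\qquad(x\in\R^2,\ |h|\le r,\ t<T),
\end{equation}
then
$[\theta(t)]_\ga\le N:=\max\{[\theta_0]_\ga,\,2r^{-\ga}\|\theta_0\|_\infty\}$
for all $t<T$.
\end{lemma}

\begin{proof}
Set $\rho=(2C_\phi)^{-2}$ and $c_*=\frac14\kappa c_\be(\rho/2)^\be$.
Suppose that for some $\tau<T$ the supremum of
$$
\Phi(x,h,t)=\frac{\theta(x+h,t)-\theta(x,t)}{|h|^\ga}
\qquad(x\in\R^2,\ h\ne0,\ 0\le t\le\tau)
$$
exceeds $N$. We have $\Phi\le N$ if $t=0$ or $|h|\ge r$. Moreover
$\Phi\to0$ uniformly as $h\to0$, and as $|x|\to\infty$ with $|h|\le r$. The
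supremum is therefore attained at a point $(x,h,t)$ with $t>0$ and
$0<|h|<r$. Fix this $h$ and put $f=\theta(\cdot+h)-\theta$. At time $t$,
which we omit from the notation, $f$ has its maximum at $x$, and
$f(x)=|h|^\ga[\theta]_\ga>0$.

The conditions $\na_x\Phi=\na_h\Phi=0$ and $\pp_t\Phi\ge0$ read
$$
\na\theta(x)=\na\theta(x+h)=\ga f(x)\frac{h}{|h|^2},\qquad\pp_tf(x)\ge0 .
$$
Subtracting the temperature equations at $x+h$ and at $x$, and using
\eqref{drift}, we find
\begin{equation}\label{upper}
\kappa\La^\be f(x)\le\ga\,|u(x+h)-u(x)|\,\frac{f(x)}{|h|}
\le c_*|h|^{-\be}f(x).
\end{equation}
Now choose $k\in\Z$ with $\rho/2<2^k|h|\le\rho$. By \eqref{moll},
$$
|S_kf(x)|\le|h|\,\|\na S_k\theta\|_\infty
\le C_\phi(2^k|h|)^{1-\ga}f(x)\le C_\phi\rho^{1/2}f(x)=\tfrac12f(x).
$$
Lemma \ref{point} then gives
$\kappa\La^\be f(x)\ge\frac12\kappa c_\be2^{k\be}f(x)\ge2c_*|h|^{-\be}f(x)$,
which contradicts \eqref{upper}.
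\end{proof}

\section{On the $C^\al$ bound for $u$}\label{sec:proof}

We first estimate the two parts of the vorticity in \eqref{split}, and then
deduce the theorem.

\begin{proof}[Proof of Proposition \ref{key}]
Put
$$
\mu=\frac{2}{2+\al},\qquad\ep=\frac{\al-\mu}{2}.
$$
The assumption $\al>\sqrt3-1$ says that $\ep>0$. Note also that
\begin{equation}\label{exps}
\be<\mu<\mu+\ep=\al-\ep .
\end{equation}

Let $J\ge1$ be an integer, to be chosen at the end. With $u$ and $\theta$
given, the first line of \eqref{split} is a linear transport-diffusion
equation with smooth drift and source, perturbed by the operator
$\la_JS_J$, which is bounded on every $H^m$. By the linear energy method it
has a smooth solution $\eta$ on all of $[0,T)$. By \eqref{vort},
$\zeta=\om-\eta$ solves the second line. For $\tau<T$ let
$$
X=X(\tau)=\sup_{0\le t\le\tau}\|\eta(t)\|_{B^{-\be}} .
$$
This is a continuous function of $\tau$, and $X(0)=0$. The constants below
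may depend on $\al$, $\nu$, $\|\om_0\|_\infty$ and the bounds \eqref{basic}
on $[0,T)$, but not on $J$, $j$, $k$ or $\tau$.

\medskip\noindent
\textbf{Step 1: the estimate for $\zeta$.}
Let $k\ge0$. Since
$\|S_k\om\|_\infty\le\|\na\phi_k\|_2\|u\|_2\le C2^{2k}$, inequality
\eqref{low} gives
$$
\|S_k\zeta\|_{\infty,\tau}\le C2^{2k}+C2^{k\be}X,\qquad
\|\cL\zeta\|_{\infty,\tau}\le C2^{J\al}2^{J\be}X=C2^JX .
$$
By Corollary \ref{max},
$\|\zeta\|_{\infty,\tau}\le C(1+X)(2^{2k}+2^{J-k\al})$. Taking
$k=\lceil J/(2+\al)\rceil$ yields
\begin{equation}\label{zeta}
\|\zeta\|_{\infty,\tau}\le C(1+X)2^{\mu J}.
\end{equation}

\medskip\noindent
\textbf{Step 2: the estimate for $\eta$.}
By \eqref{BS}, $u$ is the sum of the divergence-free fields $w=\cK\eta$ and
$v=S_0u+\cK\zeta$. By \eqref{BS} and \eqref{zeta}, on $[0,\tau]$ we have
\begin{equation}\label{vw}
[w]_\al\le CX,\qquad[v]_{1-\ep}\le C(1+X)2^{\mu J}.
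\end{equation}
Fix $j\ge0$. The block $f=\De_j\eta$ vanishes at $t=0$ and satisfies
$$
\cL f+\la_JS_Jf=F_j:=\De_j\pp_1\theta-[\De_j,u\cdot\na]\eta .
$$
We have $\|\De_j\pp_1\theta\|_\infty\le C2^j$ by \eqref{basic}. Apply
Lemma \ref{comm} to $w$ with $a=\al$ and to $v$ with $a=1-\ep$. Together
with \eqref{vw}, this gives
\begin{equation}\label{Fj}
2^{-j\be}\|F_j\|_{\infty,\tau}
\le C2^{j\al}+C(1+X)^2\big(2^{j\be}+2^{j\ep+\mu J}\big).
\end{equation}

Now take $k=\max\{J,j-2\}$. Then $\la_kS_kf=\la_JS_Jf$: either $k=J$, or
both sides vanish by \eqref{orth}. Consequently
$$
S_kf+\la_k^{-1}\cL f=\la_k^{-1}F_j,
$$
and Corollary \ref{max} gives
$\|f\|_{\infty,\tau}\le C2^{-k\al}\|F_j\|_{\infty,\tau}$. Since $j\le k+2$
and $J\le k$, \eqref{exps} shows that
$2^{j\be}+2^{j\ep+\mu J}\le C2^{k(\al-\ep)}\le C2^{k\al}2^{-\ep J}$.
Inserting this in \eqref{Fj} and taking the supremum over $j$, we obtain
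\begin{equation}\label{close}
X(\tau)\le C_0+C_0\,2^{-\ep J}\big(1+X(\tau)\big)^2\qquad(0\le\tau<T),
\end{equation}
with $C_0>0$ independent of $J$ and $\tau$.

\medskip\noindent
\textbf{Step 3: the choice of $J$.}
Fix $J$ so large that $2^{-\ep J}(1+2C_0)^2<1$. Then \eqref{close} excludes
the value $X(\tau)=2C_0$. As $X$ is continuous and $X(0)=0$, it follows
that $X<2C_0$ on $[0,T)$. By \eqref{zeta}, $\zeta$ is bounded on
$\R^2\times[0,T)$. Thus $\om=\eta+\zeta$ is bounded in $B^{-\be}$, and by
\eqref{BS}, $u$ is bounded in $B^\al\subset C^\al$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(u,\theta)\in C([0,T);H^\sigma)$ be the unique maximal solution, and
suppose that $T<\infty$. By Section \ref{sec:local} we may move the initial
time forward and assume that the solution is smooth on $[0,T)$. To reach a
contradiction, it suffices to bound $\na u$ and $\na\theta$ on
$\R^2\times[0,T)$. Constants may now depend on the data and on the bound in
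Proposition \ref{key}, but not on $j$ or on $\tau<T$.

We claim that for $0<\ga\le\frac13$,
\begin{equation}\label{gain}
\sup_{t<T}\,[\theta(t)]_\ga<\infty\quad\Longrightarrow\quad
\sup_{t<T}\|u(t)\|_{B^{\al+\ga}}<\infty .
\end{equation}
Indeed, for $j\ge1$ we have
$\cL\De_j\om=\De_j\pp_1\theta-[\De_j,u\cdot\na]\om$. The first term on the
right is bounded by $C2^{j(1-\ga)}$, by \eqref{moll}. The second is bounded
by $C2^{2j\be}$, by Proposition \ref{key} and Lemma \ref{comm} with
$a=\al$. Since $2\be<\frac23\le1-\ga$ and $\om_0\in H^\infty$, Corollary
\ref{max} with $k=j-2$ and \eqref{orth} give
$$
\|\De_j\om\|_{\infty,\tau}\le\|\De_j\om_0\|_\infty+C2^{j(1-\ga-\al)}
\le C2^{j(1-\ga-\al)} .
$$
Also $\|\De_0\om\|_\infty\le C\|u\|_2$. Hence $\om$ is bounded in
$B^{\al+\ga-1}$, and \eqref{gain} follows from \eqref{BS}.

By Proposition \ref{key} we can choose $\delta\in(0,\be)$ with
$\delta\sup_{t<T}[u(t)]_\al\le c_*$. Lemma \ref{holder} with $\ga=\delta$
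and $r=1$ bounds $[\theta]_\delta$, and then \eqref{gain} bounds
$[u]_{\al+\delta}$. Therefore
$$
|u(x+h,t)-u(x,t)|\le Cr^\delta|h|^\al\qquad(|h|\le r,\ t<T),
$$
so \eqref{drift} holds with $\ga=\frac13$ if $r$ is small enough. A second
use of Lemma \ref{holder} and \eqref{gain} bounds $u$ in $B^{\al+1/3}$.
Since $\al+\frac13>1$,
$$
M:=\sup_{t<T}\|\na u(t)\|_\infty<\infty .
$$

Finally, for a unit vector $n$, the function $g=n\cdot\na\theta$ satisfies
$$
(\pp_t+u\cdot\na+\kappa\La^\be)g=-\big((n\cdot\na)u\big)\cdot\na\theta .
$$
Suppose that $e^{-(M+1)t}g$ had a positive maximum over $x\in\R^2$, $|n|=1$
and $t\in[0,\tau]$ at a point with $t>0$. There $g=|\na\theta|$, so the
right side would be at most $Mg$, while the left side would be at least
$(M+1)g$. This is impossible, and hence
$$
\|\na\theta(t)\|_\infty\le e^{(M+1)T}\|\na\theta_0\|_\infty\qquad(t<T).
$$
Both gradients are bounded on $[0,T)$, which contradicts $T<\infty$.
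\end{proof}

\end{document}
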